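\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dto}{\overset{d}{\to}}

\begin{document}

\title{Donsker's Theorem in Every Function Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how far the topology in Donsker's theorem can be strengthened. The polygonal partial sum process converges in \emph{every} separable Banach space of continuous functions that carries Brownian motion if and only if the steps are sub-Gaussian. For critical, non-separable multiscale norms we prove weak convergence above a threshold, and we identify the best constant valid for all such norms. This answers two questions of Mies (2026). We then show that the tail condition is caused by the equidistant knots. If the step $X_k$ is given the duration $(1+X_k^2)/2$, convergence holds in every such space under mean zero and unit variance alone. For the duration $X_k^2$, it holds if and only if the steps are centered, lie in the domain of attraction of the normal law, and have a mean path of finite energy. The last condition is automatic for symmetric laws, but it can fail for bounded ones. The main tool is a sub-Gaussian inequality for renewal noise that allows infinite variance.
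\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\dots$ be i.i.d.\ real random variables with $\PR(X\neq0)>0$, and put $S_k:=X_1+\dots+X_k$. We fix $\lambda\in[0,1]$ and assign to the $k$th step a duration and an end time,
\begin{align}\label{e:clock}
D_k:=\lambda+(1-\lambda)X_k^2,\qquad T_k:=D_1+\dots+D_k .
\end{align}
Let $Z$ be the polygonal line through the points $(T_k,S_k)$, $k\ge0$, where $T_0=S_0=0$. Our object of study is the process
\begin{align}\label{e:Zn}
Z_n(t):=n^{-1/2}Z(nt),\qquad t\in[0,1].
\end{align}
For $\lambda=1$ this is the usual partial sum process, and for $\lambda=0$ time is measured by the sum of squares. If $\E X=0$ and $\E X^2=1$, then $Z_n$ converges weakly in the supremum norm to a Brownian motion $W$.

Multiscale statistics are continuous only in stronger norms, and so far each family of norms has needed its own tightness argument. \citet{mies} asks for the smallest function space in which the invariance principle can hold, noting that it must at least contain the Brownian paths. He obtains optimal results on the Besov--Orlicz scale. He leaves open whether any form of distributional convergence holds in the smaller space of \citet{ksv}. We consider three questions:
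\begin{itemize}
\item[1)] In which function spaces does $Z_n$ converge weakly to $W$?
\item[2)] What remains true for critical norms, in which the law of $W$ is not tight?
\item[3)] Can the tail conditions required by strong norms be avoided by taking $\lambda<1$?
\end{itemize}

\noindent\textbf{Key contributions} We call the invariance principle \emph{universal} if it holds in every separable Banach space of continuous functions that carries $W$ (Definition \ref{def:path}).
\begin{itemize}
\item[(i)] For $\lambda=1$, it is universal if and only if $X$ is sub-Gaussian. For such steps, the obvious requirement on the space is thus the only one.
\item[(ii)] For $0<\lambda<1$, it is universal for every law with mean zero and variance one.
\item[(iii)] For $\lambda=0$, we give a necessary and sufficient condition that involves the energy of the mean path $\E Z$. It covers many laws of infinite variance, and it fails for a generic bounded centered law.
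\item[(iv)] For critical multiscale norms, including those defined level by level through Faber--Schauder coefficients, we prove thresholded weak convergence. For $\lambda=1$ the constant in our threshold is optimal over this class.
\end{itemize}
Results (i) and (iv) have short proofs based on classical comparison principles. Most of the work goes into (ii) and (iii), which rest on the inequality in Theorem \ref{theo:core}.

\medskip
\noindent\textbf{Paper structure} After a review of earlier work, Section \ref{sec:main} presents the invariance principles. Section \ref{sec:crit} applies them to multiscale norms. All proofs are in the Appendix.

\subsection{Related literature}

\textbf{Equidistant knots} Convergence in H\"older spaces goes back to \citet{lamperti}, and \citet{rs04} found the exact tail conditions. Variation norms were treated by \citet{nr}, and Besov norms by \citet{gr}. For sub-Gaussian steps, \citet{km} reached every H\"older modulus that dominates L\'evy's. They also introduced thresholded weak convergence to handle L\'evy's modulus itself. \citet{mies} proved both types of result on the finer Besov--Orlicz scale of \citet{ciesielski}, and his paper is the closest to ours. All these works concern particular scales of spaces. Several of them allow dependent or vector-valued steps, while our characterizations concern real i.i.d.\ steps. The idea of considering all norms adapted to a Gaussian measure is due to \citet{gross}.

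\medskip
\noindent\textbf{Data-dependent knots} Knots placed according to the sum of squares are classical in martingale theory \citep{hh}. \citet{rs01} discovered that they weaken the moment conditions for H\"older convergence. Their results cover symmetric laws in the domain of attraction of the normal law, and centered laws with $2+\epsilon$ moments. They rescale by the random horizon $T_n$, whereas the horizon in \eqref{e:Zn} is deterministic. A combination of squares and variances as in \eqref{e:clock} occurs in the self-normalized inequalities of \citet{bt}. Such inequalities need predictable coefficients. In a general linear functional of $Z$, the coefficient of $X_k$ depends on $X_k$ itself, and Proposition \ref{prop:ex} shows that this dependence can destroy convergence.

\section{Universal invariance principles}\label{sec:main}

\subsection{Notations and preliminaries}

\textbf{Path spaces} Let $\CC$ be the space of continuous functions on $[0,1]$ that vanish at $0$, with the supremum norm. The Cameron--Martin space $\HH$ consists of the absolutely continuous $x\in\CC$ with $x'\in L^2$, normed by $\|x'\|$. A norm without subscript is always the $L^2$-norm for Lebesgue measure.

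\begin{defi}\label{def:path}
A \emph{path space} is a separable Banach space $\F$ that is continuously embedded in $\CC$ and satisfies $\PR(W\in\F)=1$. The invariance principle is \emph{universal} if $Z_n\dto W$ in every path space.
\end{defi}

By the Lusin--Souslin theorem, the Borel sets of $\F$ are Borel sets of $\CC$. Every path space contains $\HH$ (Lemma \ref{lem:basic}), so $W$ and $Z_n$ are random elements of $\F$. Separability is no restriction for convergence to a tight limit, since a tight law lives on a separable closed subspace.

\medskip
\noindent\textbf{Sub-Gaussian processes} For a random variable $Y$, let $\|Y\|_p$ be its $L^p$-norm and
\[
\|Y\|_{\psi_2}:=\inf\{K>0:\E\exp(Y^2/K^2)\le2\}.
\]
We call $Y$ sub-Gaussian if $\|Y\|_{\psi_2}<\infty$. A random element $\xi$ of $\HH$, not necessarily centered, is \emph{$K$-sub-Gaussian} if
\[
\Big\|\int_0^1g(t)\xi'(t)\,dt\Big\|_{\psi_2}\le K\|g\|\qquad\text{for all }g\in L^2[0,1].
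\]

\subsection{Equidistant knots}

Our first result is a consequence of Talagrand's majorizing measure theorem. It reduces tightness in all path spaces to one scalar estimate.

\begin{prop}\label{prop:transfer}
Let $\xi_1,\xi_2,\dots$ be $K$-sub-Gaussian for some $K<\infty$, and suppose that their finite-dimensional distributions converge to those of $W$. Then $\xi_n\dto W$ in every path space.
\end{prop}

No independence is assumed here. For instance, by Azuma's inequality the proposition applies to the partial sum process of bounded, stationary, ergodic martingale differences with variance one. For i.i.d.\ steps we obtain a characterization.

\begin{theo}\label{theo:equi}
Let $\lambda=1$, $\E X=0$ and $\E X^2=1$. The invariance principle is universal if and only if $X$ is sub-Gaussian.
\end{theo}

For sub-Gaussian steps, the separable spaces in which Donsker's theorem holds are therefore exactly the path spaces. There is no smallest one, because their intersection is $\HH$ (Lemma \ref{lem:space}).

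\subsection{Data-dependent knots}

With equidistant knots, a large step creates a steep segment, which a strong norm detects. Giving that step more time removes the problem for all norms at once.

\begin{theo}\label{theo:mixed}
Let $0<\lambda<1$, $\E X=0$ and $\E X^2=1$. Then the invariance principle is universal.
\end{theo}

\noindent\textbf{The energy of the mean path} For $\lambda=0$ no normalization of $X$ is needed. Steps equal to zero do not affect $Z$ and are discarded. Write $D:=D_1$ and define
\begin{align}\label{e:A}
\ell(t):=\E\min(D,t),\qquad A^2:=\int_0^\infty\Big(\frac{d}{dt}\,\E Z(t)\Big)^2dt\in[0,\infty].
\end{align}
For $D=X^2$, slow variation of $\ell$ at infinity is the classical condition for the domain of attraction of the normal law. It implies $\E|X|<\infty$.

\begin{theo}\label{theo:self}
Let $\lambda=0$. The invariance principle is universal if and only if $\ell$ is slowly varying, $\E X=0$ and $A<\infty$. Moreover, whenever $\E|X|<\infty$,
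\begin{align}\label{e:Aform}
A^2=\frac1{2\pi}\int_\R\bigg|\frac{\E\big[(e^{i\omega X^2}-1)/X\big]}{\omega\,\big(1-\E e^{i\omega X^2}\big)}\bigg|^2d\omega .
\end{align}
\end{theo}

The integral can diverge at low frequencies, because of skewed tails, or at high frequencies, because of near-lattice behavior. Both cases occur.

\begin{prop}\label{prop:ex}
Let $\lambda=0$ and $\E X=0$.
\begin{itemize}
\item[i)] If $X$ is symmetric, then $A=0$.
\item[ii)] Suppose that $\E X^2<\infty$. Then $A<\infty$ if $\E[X^{-2};X\ne0]<\infty$, and also if $\limsup_{\omega\to\infty}|\E e^{i\omega X^2}|<1$.
\item[iii)] Suppose that $X$ is bounded below, has a density, and satisfies
\[
\PR(X^2>t)\sim\gamma\,t^{-1}(\log t)^{\gamma-1}\exp\big((\log t)^\gamma\big),\qquad t\to\infty,
\]
for some $\gamma\in(0,1)$. Then $\ell$ is slowly varying, and $A<\infty$ if and only if $\gamma<1/2$.
\item[iv)] Among the non-degenerate centered laws on $[-1,1]$, with the weak topology, those with $A=\infty$ form a dense $G_\delta$ set.
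\end{itemize}
\end{prop}

\noindent\textbf{A sub-Gaussian inequality} Theorems \ref{theo:mixed} and \ref{theo:self} follow from a bound for general durations. Let $\G$ be the set of compactly supported $g\in L^2[0,\infty)$ with $\|g\|\le1$.

\begin{theo}\label{theo:core}
Let $(X_k,D_k)$ be i.i.d.\ copies of any pair $(X,D)$ with $D>0$ and $X^2\le D$. Define $Z$, $\ell$ and $A$ as above. If $\ell$ is slowly varying and $\E X=0$, then
\[
\sup_{g\in\G}\Big\|\int_0^\infty g(t)Z'(t)\,dt\Big\|_{\psi_2}\le C(1+A),
\]
where $C$ depends only on the law of $D$.
\end{theo}

Taking expectations shows that the left side is at least a universal multiple of $A$. Under these assumptions, the mean path is thus the only obstruction to sub-Gaussian behavior.

\section{An application to multiscale norms}\label{sec:crit}

Multiscale statistics are suprema over scales, where each single scale is continuous in the supremum norm.

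\begin{assumption}\label{ass:N}
We have $N=\sup_{j\ge1}N_j$ for continuous seminorms $N_j$ on $\CC$. There is a constant $c<\infty$ with $\limsup_{j}N_j(W)\le c$ almost surely.
\end{assumption}

Let $G$ be standard normal. For centered $X$ with variance one, define
\[
\kappa:=\inf\big\{k>0:\E\Phi(X)\le\E\Phi(kG)\text{ for all convex }\Phi:\R\to\R\big\}\ge1 .
\]
This constant is finite when $X$ is sub-Gaussian.

\begin{theo}\label{theo:crit}
Let Assumption \ref{ass:N} hold, and suppose that the invariance principle is universal by Theorem \ref{theo:equi}, \ref{theo:mixed} or \ref{theo:self}.
\begin{itemize}
\item[i)] For all weights $0\le w_j\to0$, we have $Z_n\dto W$ in the norm $\|\cdot\|_\infty+\sup_jw_jN_j$.
\item[ii)] There is a constant $\kappa^*$, depending only on $\lambda$ and the law of $X$, such that
\begin{align}\label{e:thr}
\max\{N(Z_n),\tau\}\dto\max\{N(W),\tau\}\qquad\text{for all }\tau\ge\kappa^*c .
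\end{align}
\item[iii)] For $\lambda=1$ one can take $\kappa^*=\kappa$. For every $k\in[1,\kappa)$, there is an $N$ satisfying Assumption \ref{ass:N} with $c=1$ for which the convergence fails at $\tau=k$.
\end{itemize}
\end{theo}

\begin{example}
Suppose that $N_j$ depends only on the Faber--Schauder coefficients of level $j$, and that $N(W)<\infty$ almost surely. The variables $N_j(W)$ are independent, so Assumption \ref{ass:N} holds by Kolmogorov's zero-one law. The refinements of Ciesielski's space by \citet{ksv} are given by level-wise conditions of this kind. Hence the question of \citet[Section 3.1]{mies} has a positive answer, in both senses in which he treats the Besov--Orlicz space.
\end{example}

\begin{example}
Group the increments $x(t+h)-x(t)$ by the dyadic size of $h$. Then the H\"older seminorm with modulus $\sqrt{h\log(e/h)}$ satisfies Assumption \ref{ass:N} with $c=\sqrt2$. The Besov--Orlicz seminorm with modulus $\sqrt h$ satisfies it with $c=\sqrt{8/3}$ \citep[Section 3.2]{mies}. For $\lambda=1/2$, Theorem \ref{theo:crit} gives thresholded convergence of both statistics under finite variance alone. For $\lambda=1$ and a particular norm, thresholds below $\kappa c$ can be valid, as in \citet[Theorem 4.3]{mies}. The optimality in part iii) refers to the whole class.
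\end{example}

\appendix
\section{Proofs and technical details}

The letter $C$ denotes finite positive constants that may change from line to line.

\subsection{Proof of Proposition \ref{prop:transfer}}

Let $\Pi_mx$ be the linear interpolation of $x\in\CC$ at the points $k2^{-m}$.

\begin{lem}\label{lem:basic}
Let $\F$ be a path space. Then $\HH$ embeds continuously in $\F$, and $\E\|W-\Pi_mW\|_\F\to0$. If $\xi$ is $K$-sub-Gaussian and $R=\sup_i|f_i|$ for a sequence of continuous linear functionals $f_i$ on $\F$, then
\begin{align}\label{e:comp}
\|R(\xi)\|_p\le C_0K\|R(W)\|_p\qquad\text{for all }p\ge1,
\end{align}
with a universal constant $C_0$.
\end{lem}

\begin{proof}
For $x\in\HH$, both $\F$ and $\F+x$ have full Wiener measure by the Cameron--Martin theorem. They therefore intersect, and $x\in\F$. The closed graph theorem gives continuity of the embedding.

By Fernique's theorem, $W$ is Bochner integrable in $\F$. Testing with point evaluations shows that $\Pi_mW$ is its conditional expectation given $(W(k2^{-m}))_k$. The martingale convergence theorem yields $\E\|W-\Pi_mW\|_\F\to0$.

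Choose $g_i\in L^2$ with $f_i(x)=\int g_ix'$ on $\HH$. Then $f_i(W)=\lim_mf_i(\Pi_mW)=\int g_i\,dW$. Put $\mathcal T:=\{0,g_1,g_2,\dots\}\subset L^2$. The generic chaining tail bound and the majorizing measure theorem \citep[Theorems 2.2.27 and 2.4.1]{talagrand} give
\[
\|R(\xi)\|_p\le CK\Big(\gamma_2(\mathcal T)+\sqrt p\,\sup_i\|g_i\|\Big),\qquad\gamma_2(\mathcal T)\le C\,\E R(W).
\]
Here $\gamma_2$ is Talagrand's functional and $C$ is universal. Centering plays no role, because multiplying $\xi$ by an independent sign leaves $R(\xi)$ unchanged. Since $\sqrt p\,\|g_i\|\le C\|f_i(W)\|_p$, the bound \eqref{e:comp} follows.
\end{proof}

To prove the proposition, note that by separability $\|x-\Pi_mx\|_\F$ is a countable supremum of continuous linear functionals. Hence
\[
\sup_n\E\|\xi_n-\Pi_m\xi_n\|_\F\le C_0K\,\E\|W-\Pi_mW\|_\F\to0,\qquad m\to\infty.
\]
For fixed $m$, the finite-dimensional convergence gives $\Pi_m\xi_n\dto\Pi_mW$ in $\F$. Theorem 3.2 of \citet{billingsley} completes the proof.\qed

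\medskip
The next lemma supplies the spaces for our converse statements.

\begin{lem}\label{lem:space}
Let $N_m$ be continuous seminorms on $\CC$ with $N_m(W)\to0$ almost surely. Then $\{x\in\CC:N_m(x)\to0\}$, normed by $\|x\|_\infty+\sup_mN_m(x)$, is a path space. The intersection of all path spaces is $\HH$.
\end{lem}

\begin{proof}
Let $E_m$ be the completion of $\CC/\ker N_m$ under $N_m$, which is separable. The space in question is isometric to a closed subspace of $\CC\oplus_1(\bigoplus_mE_m)_{c_0}$. This proves the first claim.

If $x\in\CC\setminus\HH$, there are step functions $g_m$ with $\|g_m\|\le1$ and $\int g_m\,dx\ge m$. The seminorms $N_m(y):=m^{-1}|\int g_m\,dy|$ satisfy $N_m(W)\to0$ almost surely. They define a path space that excludes $x$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:equi}}

We have $\int gZ_n'=\sum_{k\le n}c_kX_k$, where $c_k=\sqrt n\int_{(k-1)/n}^{k/n}g$ and $\sum_kc_k^2\le\|g\|^2$. If $X$ is sub-Gaussian, Hoeffding's inequality shows that all $Z_n$ are $K$-sub-Gaussian with the same $K$. Thus Proposition \ref{prop:transfer} applies.

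If $X$ is not sub-Gaussian, there are $u_m\ge m^3$ with $p_m:=\PR(|X|>u_m)\ge\exp(-u_m^2/m^4)$. Put $n_m:=\lceil1/p_m\rceil\to\infty$ and
\[
N_m(x):=\frac{m\sqrt{n_m}}{u_m}\max_{k\le n_m}\Big|x\Big(\frac k{n_m}\Big)-x\Big(\frac{k-1}{n_m}\Big)\Big| .
\]
Then $\PR(N_m(W)>2/m)\le2n_m\exp(-2u_m^2/m^4)\le4e^{-m^2}$, so Lemma \ref{lem:space} provides a path space. On the other hand,
\[
\PR\big(N_m(Z_{n_m})>m\big)=1-(1-p_m)^{n_m}\ge1-e^{-1}.
\]
Hence $(Z_n)$ is not tight in this space.\qed

\subsection{Proof of Theorem \ref{theo:core}}

\textbf{Outline} The renewal structure turns a uniform bound in probability into a sub-Gaussian bound (Lemma \ref{lem:boost}), so it suffices to control second moments. In Step I we reduce these to the increments of a corrector, using the resolvent method of \citet{kv}. Step II treats the low frequencies of the corrector by almost orthogonality across scales. Step III treats the high frequencies with the help of the energy $A$.

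\medskip
\noindent\textbf{Preliminary estimates} For the moment we assume only $D>0$ and $X^2\le D$. Let $(\mathcal F_k)$ be the filtration generated by the pairs $(X_k,D_k)$, and put
\[
Y(g):=\int_0^\infty gZ'=\sum_{k\ge1}Y_k,\qquad Y_k:=\frac{X_k}{D_k}\int_{T_{k-1}}^{T_k}g .
\]
The integral of $(Z')^2$ over one step is $X_k^2/D_k\le1$. By the Cauchy--Schwarz inequality,
\begin{align}\label{e:bessel}
\sum_kY_k^2\le\|g\|^2 .
\end{align}
Let $U(t):=\E\#\{k\ge0:T_k\le t\}<\infty$. By the renewal property, every interval of length $t$ contains on average at most $U(t)$ of the points $T_k$. The sum of the $\min(D_k,t)$, up to the first $k$ with $T_k>t$, lies in $[t,2t]$. Wald's identity thus gives the bound of \citet{erickson},
\begin{align}\label{e:wald}
t/\ell(t)\le U(t)\le2t/\ell(t).
\end{align}
Since $\E\int_0^t(Z')^2\le U(t)$, the function $\mu:=\E Z'$ is locally square integrable. It is the derivative of $\E Z$, so $A=\|\mu\|$.

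The first half of the next proof adapts the classical stopping arguments of Ottaviani and Hoffmann-J\o rgensen \citep[see][Chapter 6]{lt}.

\begin{lem}\label{lem:boost}
If $\PR(|Y(g)|>K)\le1/8$ for all $g\in\G$, then $\|Y(g)\|_{\psi_2}\le C(K+1)$ for all $g\in\G$, with a universal constant $C$.
\end{lem}

\begin{proof}
Let $M(g):=\sup_k|Y_1+\dots+Y_k|$, and let $\sigma$ be the first $k$ with $|Y_1+\dots+Y_k|>2K$. Given $\mathcal F_\sigma$, on $\{\sigma<\infty\}$, the later terms are distributed as the terms of $Y(g(T_\sigma+\cdot))$. The shifted function, restricted to $[0,\infty)$, again belongs to $\G$. Therefore
\[
\tfrac78\,\PR(\sigma<\infty)\le\PR(|Y(g)|>K)\le\tfrac18 .
\]
By \eqref{e:bessel}, the sum at time $\sigma$ has modulus at most $L:=2K+1$. Restarting at $\sigma$, we get by induction that $\PR(M(g)>jL)\le7^{-j}$ for all $j\ge0$ and $g\in\G$. Consequently,
\begin{align}\label{e:expm}
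\E\exp(|Y(g)|/L)\le\sum_{j\ge0}e^{j+1}7^{-j}\le e^2,\qquad g\in\G .
\end{align}

Now fix $m\ge1$. Write $g=g_1+\dots+g_m$, where $g_i=g\ind_{[u_{i-1},u_i)}$, $0=u_0\le\dots\le u_m$ and $\|g_i\|^2\le1/m$. Let $\sigma_i:=\min\{k:T_k\ge u_{i-1}\}$. Then $Y(g_1),\dots,Y(g_{i-1})$ are $\mathcal F_{\sigma_i}$-measurable.

The interval $[u_{i-1},T_{\sigma_i})$ lies within one step, so it contributes at most $m^{-1/2}$ to $|Y(g_i)|$. Given $\mathcal F_{\sigma_i}$, the rest of $Y(g_i)$ is distributed as $m^{-1/2}Y(\tilde g)$ for some $\tilde g\in\G$. By \eqref{e:expm},
\[
\E\big[\exp(\sqrt m\,|Y(g_i)|/L)\,\big|\,\mathcal F_{\sigma_i}\big]\le e^3 .
\]
Successive conditioning gives $\E\exp(\sqrt m\,|Y(g)|/L)\le e^{3m}$. Hence $\PR(|Y(g)|>4L\sqrt m)\le e^{-m}$ for every $m$, which proves the lemma.
\end{proof}

Assume from now on that $\E|X|<\infty$. We use the convention $f(t)=(2\pi)^{-1}\int\hat f(\omega)e^{i\omega t}d\omega$. Define
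\begin{align*}
\alpha(s)&:=\E\big[(X/D)\,\ind\{0\le s<D\}\big], & a(\omega)&:=\int\alpha(s)e^{i\omega s}ds,\\
q(\omega)&:=1-\E e^{i\omega D}, & \rho(s)&:=\E\min(1,sD)=s\,\ell(1/s).
\end{align*}
Minkowski's inequality gives $\|\alpha\|\le1$, so $a\in L^2$. Also $|a|\le\E|X|$, and
\begin{align}\label{e:psi}
\psi(\omega):=i\omega\,a(\omega)=\E\big[(X/D)(e^{i\omega D}-1)\big]\quad\text{is Lipschitz with constant }\E|X| .
\end{align}
The function $\rho$ is concave and non-decreasing, with $\rho(0+)=0$. The zeros of $q$ form a discrete set, and
\begin{align}\label{e:q}
2\operatorname{Re}q(\omega)=\E|e^{i\omega D}-1|^2,\qquad|q(\omega)-q(\omega')|\le2\rho(|\omega-\omega'|).
\end{align}
In particular, $|\epsilon+q|\ge\max(\epsilon,|q|)$ for $\epsilon>0$.

\begin{lem}\label{lem:energy}
We have $2\pi A^2=\int_\R|a/q|^2$.
\end{lem}

\begin{proof}
Let $\epsilon>0$ and $r:=1/(1+\epsilon)$. Put
\[
\mu_\epsilon:=\E\sum_{k\ge1}r^k(X_k/D_k)\ind_{[T_{k-1},T_k)}.
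\]
Then $\int\mu_\epsilon(s)e^{i\omega s}ds=\sum_{k\ge1}r^k(1-q)^{k-1}a=a/(\epsilon+q)$. By dominated convergence, $\mu_\epsilon\to\mu$ locally in $L^2$ as $\epsilon\downarrow0$. Plancherel's theorem gives $2\pi A^2\le\int|a/q|^2$. If $A<\infty$, the renewal equation $\mu=\alpha+\E\mu(\cdot-D)$ shows that the corresponding transform of $\mu$ is $a/q$. So equality holds.
\end{proof}

We now impose the assumptions of the theorem, and we may suppose $A<\infty$. Constants depend only on the law of $D$; note that $\E|X|\le\E\sqrt D<\infty$. We claim that there is $\omega_0>0$ such that, for $0<s\le\omega_0$ and $v\ge1$,
\begin{align}\label{e:slow}
\PR(sD>v)\le Cv^{-3/4}\rho(s),\qquad|q(\pm s)|\ge\rho(s)/2,\qquad|a(\pm s)|\le Cs^{-1/2}\rho(s).
\end{align}
The first bound follows from $\PR(D>t)\le\ell(t)/t$ and Potter's bound $\ell(vt)\le Cv^{1/4}\ell(t)$, valid for large $t$. For the second, note that
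\[
\E\sin(sD)\ge\sin(1)\rho(s)-2\PR(sD>1).
\]
The last probability is $o(\rho(s))$, because $t\PR(D>t)\le2(\ell(t)-\ell(t/2))=o(\ell(t))$. For the third, $\E X=0$ gives
\begin{align}\label{e:abound}
|a(\pm s)|=\Big|\E\Big[X\Big(\frac{e^{isD}-1}{isD}-1\Big)\Big]\Big|\le2\,\E\big[\sqrt D\min(1,sD)\big].
\end{align}
The event $\{sD\le1\}$ contributes at most $2s^{-1/2}\rho(s)$. For $j\ge0$, the event $\{2^j<sD\le2^{j+1}\}$ contributes at most $C2^{-j/4}s^{-1/2}\rho(s)$, by the first bound. This proves \eqref{e:slow}.

\medskip
\noindent\textbf{Step I} Fix $g\in\G$, extended by zero to $\R$. Let $\epsilon>0$ and $r:=1/(1+\epsilon)$. Define the corrector $h$ by
\[
\hat h:=a\hat g/(\epsilon+q).
\]
Since $\hat h\in L^1\cap L^2$, the function $h$ is bounded and continuous. For every $t$ it satisfies
\[
(1+\epsilon)h(t)-\E h(t+D)=\E\Big[\frac XD\int_t^{t+D}g\Big].
\]
By Lemma \ref{lem:energy}, $|h(0)|\le A$. Write $\Delta_kf:=f(T_k)-f(T_{k-1})$. The last display says that $\E[Y_k+\Delta_kh\,|\,\mathcal F_{k-1}]=\epsilon h(T_{k-1})$. Hence
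\[
d_k:=Y_k+\Delta_kh-\epsilon h(T_{k-1})
\]
are martingale differences with $\E d_k^2\le\E(Y_k+\Delta_kh)^2$. Telescoping gives $\sum_kr^kY_k=h(0)+\sum_kr^kd_k$.

For a Borel set $B$ and a complex function $f$, put
\[
V_B(f)^2:=\E\sum_{k\ge1}|\Delta_kf|^2\ind\{D_k\in B\},\qquad V:=V_{(0,\infty)} .
\]
These seminorms are subadditive along pointwise convergent series, by Fatou's lemma. Orthogonality of the $d_k$ and \eqref{e:bessel} yield
\begin{align}\label{e:red}
\Big\|\sum_kr^kY_k\Big\|_2\le A+1+V(h).
\end{align}

To estimate $V$, we use a sampling inequality of Plancherel--P\'olya type. Let $f\in L^2$ have its spectrum in an interval $J$ of length $s$. After a modulation, which does not change $|f|$, we have $\|f'\|\le s\|f\|$. On an interval $I$ of length $1/s$,
\[
\sup_I|f|^2\le s\int_I|f|^2+2\int_I|ff'|.
\]
Summing over a partition of $\R$ into such intervals and using \eqref{e:wald}, we get
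\[
\E\sum_{k\ge0}|f(T_k)|^2\le3s\,U(1/s)\|f\|^2\le\frac{6s}{\rho(s)}\|f\|^2 .
\]
We apply this to $f(\cdot+u)-f$ and integrate $u$ over $B$ against the law of $D$. Since $D_k$ is independent of $T_{k-1}$, we obtain
\begin{align}\label{e:samp}
V_B(f)^2\le\frac{6s}{\rho(s)}\,\|f\|^2\,\sup_{\omega\in J}\E\big[|e^{i\omega D}-1|^2;D\in B\big].
\end{align}

Let $f_J$ denote the function with Fourier transform $\hat f\ind_J$. Since $\hat h\in L^1$, any decomposition of $h$ into disjoint frequency intervals converges uniformly. We treat positive frequencies only; the negative ones are symmetric.

\medskip
\noindent\textbf{Step II} For $j\ge1$, let $s_j:=2^{-j}\omega_0$ and $J_j:=(s_j,2s_j]$. By \eqref{e:slow},
\[
\|h_{J_j}\|^2\le Cs_j^{-1}\|g_{J_j}\|^2 .
\]
Partition the durations into $B_1:=(0,1/s_1]$ and $B_m:=(1/s_{m-1},1/s_m]$, $m\ge2$. Let $\omega\in J_j$. If $m\le j$, then
\[
\E\big[|e^{i\omega D}-1|^2;D\in B_m\big]\le4\,\E\big[(s_jD)^2;D\le1/s_m\big]\le4\cdot2^{m-j}\rho(s_j).
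\]
If $m>j$, the same expectation is at most $4\PR(D>1/s_{m-1})\le C2^{-3(m-j)/4}\rho(s_j)$, by \eqref{e:slow}. Thus \eqref{e:samp} gives $V_{B_m}(h_{J_j})\le C2^{-3|m-j|/8}\|g_{J_j}\|$. Young's convolution inequality now yields
\begin{align}\label{e:low}
V(h_{(0,\omega_0]})^2=\sum_mV_{B_m}(h_{(0,\omega_0]})^2\le C\sum_m\Big(\sum_j2^{-3|m-j|/8}\|g_{J_j}\|\Big)^2\le C .
\end{align}

\medskip
\noindent\textbf{Step III} Consider the dyadic intervals $(k2^{-j}\omega_0,(k+1)2^{-j}\omega_0]$ contained in $(\omega_0,\infty)$, with $j\ge0$. Call such an interval $J$ \emph{good} if $4\rho(|J|)\le\sup_J|q|$. The maximal good intervals are disjoint and cover $\{\omega>\omega_0:q(\omega)\neq0\}$. Each of them satisfies
\begin{align}\label{e:whit}
2\rho(|J|)\le\tfrac12\sup_J|q|\le\inf_J|q|,\qquad\sup_J|q|\le C\rho(|J|).
\end{align}
The first chain follows from \eqref{e:q}. The last bound is clear if $|J|=\omega_0$, since $|q|\le2$. Otherwise the parent of $J$ is not good, so that $\sup_J|q|\le4\rho(2|J|)\le8\rho(|J|)$.

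From \eqref{e:q}, \eqref{e:samp} and \eqref{e:whit} we get, for every maximal good $J$,
\[
V(h_J)^2\le C|J|\,\|h_J\|^2\le C|J|\sup_J|a/q|^2\,\|g_J\|^2 .
\]
We compare this supremum with an average. For $\omega,\omega'\in J$ we have $\omega'\le2\omega$ and $|q(\omega')|\le2|q(\omega)|$. By concavity of $\rho$, also $|J|/|q(\omega)|\le\omega_0/\rho(\omega_0)$. Hence \eqref{e:psi} implies
\[
\Big|\frac{a(\omega)}{q(\omega)}\Big|\le\frac{|\psi(\omega')|+|J|\,\E|X|}{\omega\,|q(\omega)|}\le4\Big|\frac{a(\omega')}{q(\omega')}\Big|+\frac C{\omega'} .
\]
We square, integrate over $\omega'\in J$ and sum over $J$. By Lemma \ref{lem:energy},
\[
\sum_J|J|\sup_J|a/q|^2\le C(1+A^2).
\]
Since $\sum_J\|g_J\|^2\le1$, the Cauchy--Schwarz inequality gives
\begin{align}\label{e:high}
V(h_{(\omega_0,\infty)})\le\sum_JV(h_J)\le C(1+A).
\end{align}

Together, \eqref{e:red}, \eqref{e:low} and \eqref{e:high} show that $\|\sum_kr^kY_k\|_2\le C(1+A)$, uniformly in $\epsilon$ and $g$. Almost surely, only finitely many $Y_k$ are non-zero. Letting $\epsilon\downarrow0$, Fatou's lemma gives $\|Y(g)\|_2\le C(1+A)$. Chebyshev's inequality and Lemma \ref{lem:boost} complete the proof.\qed

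\subsection{Proof of Theorems \ref{theo:mixed} and \ref{theo:self}}

\begin{lem}\label{lem:finite}
In the setting of Theorem \ref{theo:core}, suppose that $\E(X/D)^2<\infty$ or that $\limsup_{\omega\to\infty}|\E e^{i\omega D}|<1$. Then $\int_{|\omega|>\omega_0}|a/q|^2<\infty$. If in addition $\E D<\infty$, then $A<\infty$.
\end{lem}

\begin{proof}
Under the second condition, $|q|$ is bounded away from zero on $\{|\omega|\ge\omega_0\}$, and we know that $a\in L^2$. Under the first, \eqref{e:psi} and \eqref{e:q} give $|a/q|^2\le C\omega^{-2}\operatorname{Re}(1/q)$. Expanding into a geometric series, with $r=1/(1+\epsilon)$, we find
\[
\int_\R\operatorname{Re}\frac1{\epsilon+q(\omega)}\,\frac{d\omega}{\pi(1+\omega^2)}=\sum_{k\ge0}r^{k+1}\E e^{-T_k}\le\frac1{1-\E e^{-D}} .
\]
The integrand is non-negative, so Fatou's lemma proves the first claim.

If $\E D<\infty$, put $\beta(s):=\E[X(1-s/D)_+]$ for $s\ge0$. Then $\|\beta\|\le\E[|X|\sqrt D]\le\E D$. Moreover, $\beta(0)=\beta(\infty)=0$ and $\beta'=-\alpha$. Integration by parts and Plancherel's theorem show that $a(\omega)/\omega$ is square integrable. By \eqref{e:slow}, $|q(\omega)|\ge|\omega|/C$ on $[-\omega_0,\omega_0]$. Hence $A<\infty$.
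\end{proof}

\noindent\textbf{Sufficiency} In both theorems there are $b_k\to\infty$, with $b_{k+1}/b_k\to1$, such that
\[
S(k\,\cdot)/b_k\dto W,\qquad\sup_{t\le2}\big|T(kt)/b_k^2-t\big|\overset{\PR}{\to}0 .
\]
Here $S(\cdot)$ and $T(\cdot)$ are the linear interpolations in the index, and the first convergence is in the supremum norm on $[0,2]$. For Theorem \ref{theo:mixed} take $b_k=\sqrt k$. For Theorem \ref{theo:self}, these are the standard limit theorems in the domain of attraction of the normal law \citep[see][]{csw}. Choose $k=k(n)$ with $b_k^2/n\to1$. Since $Z_n(T(kt)/n)=S(kt)/\sqrt n$, a random change of time gives $Z_n\dto W$ in $\CC$.

Next, $\int_0^1gZ_n'=Y(n^{-1/2}g(\cdot/n))$, and this rescaling preserves $\|g\|$. For $\lambda=0$, Theorem \ref{theo:core} therefore shows that all $Z_n$ are $K$-sub-Gaussian with the same $K$. For $0<\lambda<1$ we apply that theorem to the pair $(\sqrt{1-\lambda}\,X,D)$. Here $\E D=1$ and $X/D$ is bounded, so $A<\infty$ by Lemma \ref{lem:finite}. In both cases, Proposition \ref{prop:transfer} gives universality. Formula \eqref{e:Aform} is Lemma \ref{lem:energy}.

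\medskip
\noindent\textbf{Necessity for $\lambda=0$} The functions that are affine on some interval of length $1/2$ form a closed subset of $\CC$ with Wiener measure zero. Since $\CC$ is a path space, the probability that $Z_n$ lies in this set tends to zero. It does lie there if some step has $T_{k-1}\le t$ and $D_k>t$, where $t=n/2$. At most one step has this property, so by \eqref{e:wald} that event has probability
\[
U(t)\PR(D>t)\ge t\,\PR(D>t)/\ell(t).
\]
Thus $t\PR(D>t)/\ell(t)\to0$, first along half-integers and then, by monotonicity, along the reals. As $\ell'(t)=\PR(D>t)$ almost everywhere, $\ell$ is slowly varying.

Suppose that the hypothesis of Lemma \ref{lem:boost} fails for every $K$. Then there are $g_m\in\G$ with $\PR(|Y(g_m)|>m^2)>1/8$. Since $Z'$ is locally square integrable, we may take step functions. Choose integers $n_m\uparrow\infty$ such that $g_m$ is supported in $[0,n_m]$, and put
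\[
N_m(x):=\frac1m\Big|\int_0^1\sqrt{n_m}\,g_m(n_mt)\,dx(t)\Big| .
\]
Then $N_m(W)\to0$ almost surely, while $\PR(N_m(Z_{n_m})>m)>1/8$. By Lemma \ref{lem:space}, this contradicts universality. So Lemma \ref{lem:boost} applies, and
\[
A=\sup_{g\in\G}|\E Y(g)|<\infty .
\]
Finally, $a$ is continuous with $a(0)=\E X$, and $|q(\omega)|\le2\rho(|\omega|)\le C|\omega|^{3/4}$ near zero. By Lemma \ref{lem:energy}, $A<\infty$ forces $\E X=0$.\qed

\subsection{Proof of Proposition \ref{prop:ex}}

Part i) holds because $\alpha=0$, and part ii) follows from Lemma \ref{lem:finite}.

\medskip
\noindent\textbf{Part iii)} Put $L(t):=t\PR(X^2>t)$, which is slowly varying. Integration gives $\ell(t)\sim\exp((\log t)^\gamma)$. Since $X^2$ has a density, Lemma \ref{lem:finite} controls the high frequencies. Let $\omega\downarrow0$. By \eqref{e:q} and \eqref{e:slow}, $|q(\omega)|$ has order $\omega\,\ell(1/\omega)$. By \eqref{e:abound} and Karamata's theorem, $|a(\omega)|\le C\omega^{1/2}L(1/\omega)$. For a matching lower bound we use
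\[
\operatorname{Im}a(\omega)=\E\Big[\frac{1-\cos(\omega X^2)}{\omega X}\Big].
\]
The negative values of $X$ are bounded and contribute $O(\omega)$. The positive values contribute non-negatively, and those with $1<\omega X^2\le2$ contribute at least $\omega^{1/2}L(1/\omega)/C$. Hence $|a/q|^2$ has order $\omega^{-1}(\log(1/\omega))^{2\gamma-2}$. This is integrable at zero exactly when $\gamma<1/2$.

\medskip
\noindent\textbf{Part iv)} The laws in question form an open subset of a compact metric space, and so a Baire space. Extend the integrands defining $a$ and $q$ by zero at $X=0$. Then $a(\omega)$ and $q(\omega)$ are weakly continuous in the law. Their ratio is unchanged by an atom at zero and by the normalization of the measure. By Fatou's lemma, $A$ is lower semicontinuous. It remains to show that each open set $\{A>M\}$ is dense.

Mean-preserving random rounding shows that the laws $\nu$ with finitely many atoms, all rational, are dense. Fix such a $\nu$. Choose a negative atom $y$, and $\omega_*>0$ such that $\omega_*z^2\in2\pi\mathbb Z$ for every atom $z$. For fixed small $p>0$ and $x\downarrow0$, consider the centered measure
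\[
\nu+p\,\delta_x+p\,(x/|y|)\,\delta_y ,
\]
and let $v_x$ be its second moment. For this measure and small $s$, Taylor expansion gives
\[
q(\omega_*+s)=-i\,(sv_x+p\,\omega_*x^2)+O(s^2+x^4),\qquad a(\omega_*+s)=px+O(|s|+x^3).
\]
On the interval $|s+p\,\omega_*x^2/v_x|\le x^4$, we thus have $|q|\le Cx^4$ and $|a|\ge px/2$. It follows that $A^2\ge x^{-2}/C\to\infty$. The normalized measure tends to $(\nu+p\delta_0)/(1+p)$, which is arbitrarily close to $\nu$ for small $p$.\qed

\subsection{Proof of Theorem \ref{theo:crit}}

Part i) follows from Lemma \ref{lem:space}, applied to the seminorms $w_jN_j$.

\medskip
\noindent\textbf{Part ii)} Let $R_m:=\sup_{j>m}N_j$. Replacing $N$ by the continuous functional $\max_{j\le m}N_j$ changes $\max\{N,\tau\}$ by at most $(R_m-\tau)_+$. Let $\tau\ge c$. By Theorem 3.2 of \citet{billingsley}, it suffices to show that
\begin{align}\label{e:rest}
\lim_{m\to\infty}\sup_n\PR\big(R_m(Z_n)>\tau+\delta\big)=0\qquad\text{for all }\delta>0 .
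\end{align}
By Fernique's theorem, $N(W)$ has all moments. Hence $\lim_m\|R_m(W)\|_p\le c$ for every $p$. In all three cases, the proofs above show that the $Z_n$ are $K$-sub-Gaussian with the same $K$. Each $R_m$ is a countable supremum of continuous linear functionals on $\CC$. By \eqref{e:comp}, the limit in \eqref{e:rest} is at most $(C_0Kc/(\tau+\delta))^p$. Letting $p\to\infty$ proves the claim with $\kappa^*=\max(1,C_0K)$.

\medskip
\noindent\textbf{Part iii)} For centered variables, it suffices to test the definition of $\kappa$ on the functions $\Phi(x)=(\pm x-u)_+$ with $u\ge0$. If $K=\|X\|_{\psi_2}$, then
\[
\E(\pm X-u)_+\le2Ke^{-u^2/K^2},\qquad\E(kG-u)_+\ge k\,\PR(G>1+u/k)\ge ke^{-u^2/k^2}/C .
\]
So $\kappa<\infty$, and by continuity in $k$ the infimum is attained.

Let $W_n$ be the linear interpolation of $W$ at the multiples of $1/n$. The map $x\mapsto(R_m(x)-\kappa c)_+$ is convex. Replacing the steps one at a time by independent copies of $\kappa G$ gives
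\[
\E(R_m(Z_n)-\kappa c)_+\le\kappa\,\E(R_m(W_n)-c)_+\le\kappa\,\E(R_m(W)-c)_+ .
\]
The second inequality holds because $W_n$ is the average of the Brownian motions $W$ and $2W_n-W$. The right side tends to zero by dominated convergence. This proves \eqref{e:rest} for $\tau\ge\kappa c$.

For optimality, let $1\le k<k'<\kappa$. There are a convex Lipschitz function $\Phi$ and a number $\theta$ with $\E\Phi(k'G)<\theta<\E\Phi(X)$. The set
\[
\mathcal K_n:=\Big\{y\in\R^n:\ \frac1n\sum_{i\le n}\Phi(y_i)\le\theta,\ \ \frac1n\sum_{i\le n}\Phi(-y_i)\le\theta\Big\}
\]
is closed, convex and symmetric. It is a neighborhood of zero, since $\Phi(0)<\theta$ by Jensen's inequality. Let $M_n(x)$ be its Minkowski functional at the vector with entries $k'\sqrt n\,(x(i/n)-x((i-1)/n))$. This is a continuous seminorm on $\CC$. By the law of large numbers,
\[
\PR(M_n(W)>1)\to0,\qquad\PR(M_n(Z_n)>k')\to1 .
\]
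Choose $n_j\uparrow\infty$ with $\sum_j\PR(M_{n_j}(W)>1)\le1/2$, and put $N_j:=M_{n_j}$. By the Borel--Cantelli lemma, Assumption \ref{ass:N} holds with $c=1$. Moreover, $\PR(N(W)\le1)\ge1/2$, whereas $\PR(N(Z_{n_j})>k')\to1$. Hence the convergence in \eqref{e:thr} fails at $\tau=k$.\qed

\begin{thebibliography}{99}\small

\bibitem[Bercu and Touati(2008)]{bt}
Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18, 1848--1869.

\bibitem[Billingsley(1999)]{billingsley}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley.

\bibitem[Ciesielski(1993)]{ciesielski}
Ciesielski, Z. (1993). Orlicz spaces, spline systems, and Brownian motion. \emph{Constr. Approx.} 9, 191--208.

\bibitem[Cs\"org\H{o} et al.(2003)]{csw}
Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2003). Donsker's theorem for self-normalized partial sums processes. \emph{Ann. Probab.} 31, 1228--1240.

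\bibitem[Erickson(1973)]{erickson}
Erickson, K. B. (1973). The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} 185, 371--381.

\bibitem[Giraudo and Ra\v{c}kauskas(2017)]{gr}
Giraudo, D. and Ra\v{c}kauskas, A. (2017). Weak invariance principle in some Besov spaces for stationary martingale differences. \emph{Lith. Math. J.} 57, 441--467.

\bibitem[Gross(1967)]{gross}
Gross, L. (1967). Abstract Wiener spaces. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.} II(1), 31--42.

\bibitem[Hall and Heyde(1980)]{hh}
Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem[Kempka et al.(2024)]{ksv}
Kempka, H., Schneider, C. and Vyb\'iral, J. (2024). Path regularity of the Brownian motion and the Brownian sheet. \emph{Constr. Approx.} 59, 485--539.

\bibitem[Kipnis and Varadhan(1986)]{kv}
Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104, 1--19.

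\bibitem[K\"ohne and Mies(2025)]{km}
K\"ohne, J. and Mies, F. (2025). At the edge of Donsker's theorem: asymptotics of multiscale scan statistics. Preprint.

\bibitem[Lamperti(1962)]{lamperti}
Lamperti, J. (1962). On convergence of stochastic processes. \emph{Trans. Amer. Math. Soc.} 104, 430--435.

\bibitem[Ledoux and Talagrand(1991)]{lt}
Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem[Mies(2026)]{mies}
Mies, F. (2026). Besov-Orlicz moduli of Brownian motion and polygonal partial sum processes. arXiv:2603.25966.

\bibitem[Norvai\v{s}a and Ra\v{c}kauskas(2008)]{nr}
Norvai\v{s}a, R. and Ra\v{c}kauskas, A. (2008). Convergence in law of partial sum processes in $p$-variation norm. \emph{Lith. Math. J.} 48, 212--227.

\bibitem[Ra\v{c}kauskas and Suquet(2001)]{rs01}
Ra\v{c}kauskas, A. and Suquet, C. (2001). Invariance principles for adaptive self-normalized partial sums processes. \emph{Stochastic Process. Appl.} 95, 63--81.

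\bibitem[Ra\v{c}kauskas and Suquet(2004)]{rs04}
Ra\v{c}kauskas, A. and Suquet, C. (2004). Necessary and sufficient condition for the functional central limit theorem in H\"older spaces. \emph{J. Theoret. Probab.} 17, 221--243.

\bibitem[Talagrand(2014)]{talagrand}
Talagrand, M. (2014). \emph{Upper and Lower Bounds for Stochastic Processes}. Springer.

\end{thebibliography}

\end{document}
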